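\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lip}{lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Well-posedness for delay differential equations without regulation of topology or Lipschitz conditions:
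its application to state-dependent delay in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Nishiguchi's well-posedness theorem for delay differential equations (DDEs) on general history spaces.
For locally convex history spaces, his hypothesis of regulation by ($C^1$-) prolongations is shown to be redundant,
and we obtain a necessary and sufficient condition on the space.
His uniform Lipschitz condition is replaced with two weaker compactness conditions,
under which maximal well-posedness is equivalent to uniqueness.
Examples show that neither condition can be omitted.
As an application, his theorem on state-dependent DDEs in $\R^n$ is extended to every Banach space
with no additional hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

In a delay differential equation (DDE), the rate of change of the state is determined by its past.
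Fix a real Banach space $E$, an interval $0 \in I \subset \R_- := (-\infty,0]$,
and a linear topological space $H$ of maps from $I$ to $E$, called the \textit{history space}.
With $I_tx(\theta) := x(t+\theta)$, a DDE becomes a retarded functional differential equation (RFDE),
whose initial value problem (IVP) is
\begin{equation}\label{IVP}
	\dot x(t) = F(t,I_tx) \quad (t \ge t_0), \qquad I_{t_0}x = \phi_0. \tag{$*$}
\end{equation}
Here $F \colon \R \times H \supset \dom(F) \to E$ is the \textit{history functional}.
The aim of this paper is to identify the properties of $H$ and $F$ that make \eqref{IVP} generate a continuous process.

Hale \& Kato~\cite{HK} approached this question through axioms for seminormed history spaces.
Nishiguchi~\cite{N17,N18} developed a theory for arbitrary linear topologies, based on prolongations of histories.
Let $S_v(t)$ denote the solution operator of the trivial equation $\dot x = v$.
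His main theorem is as follows.
The terms are recalled in Section~\ref{sec:notions}, and we cite \cite{N18} by its arXiv numbering.

\begin{known}[{\cite[Theorem 3]{N18}}]
IVP~\eqref{IVP} is maximally well-posed for $C^1$-solutions if all of the following hold:
\begin{enumerate}
\item[\emph{(N1)}] $H$ is $C^1$-prolongable.
\item[\emph{(N2)}] $H$ is regulated by $C^1$-prolongations.
\item[\emph{(N3)}] $(t,v,\phi) \mapsto S_v(t)\phi$ is continuous on $\R_+ \times E \times H$.
\item[\emph{(N4)}] $F$ is continuous, and $\dom(F)$ is a uniform neighborhood by $C^1$-prolongations of each of its points.
\item[\emph{(N5)}] $F$ is uniformly locally Lipschitzian about $C^1$-prolongations.
\end{enumerate}
\end{known}

This leaves two difficulties.
\begin{itemize}
\item Regulation is a standing hypothesis in \cite{N17,N18}, even in the necessary and sufficient condition of \cite{N17}.
Those papers therefore do not determine which history spaces support a well-posedness theory.
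\item Condition (N5) fails in general for the state-dependent DDE
\begin{equation}\label{sd}
	\dot x(t) = f\bigl(t, x(t), x(t-\tau(t,I_tx))\bigr).
\end{equation}
For this reason \eqref{sd} is treated in \cite[Theorems 4 and 6.7, Corollary 7.9]{N18} by a separate argument,
which requires $E = \R^n$.
\end{itemize}
Our results are the following.

\medskip
\textbf{$\bullet$ Automatic regulation:}
Hypothesis (N2) is a consequence of (N1) when $H$ is locally convex.

\begin{Theorem}\label{A}
Let $k \in \{0,1\}$.
Every locally convex $C^k$-prolongable history space is regulated by $C^k$-prolongations.
\end{Theorem}

We assume neither completeness, nor metrizability, nor continuity of $\phi \mapsto \phi(0)$.
Local convexity cannot be omitted (Example~\ref{ex:nonconvex}).

\medskip
\textbf{$\bullet$ Maximal well-posedness:}
In Subsection~\ref{subsec:conditions} we define what it means for $F$ to be \textit{closable} and \textit{condensing}
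about $C^1$-prolongations.
The first property is continuity along uniformly convergent prolongations.
The second is an inequality for the measure of noncompactness.
The main result is the following.

\begin{Theorem}\label{B}
Let $E$ be any Banach space, and let $H$ be closed under $C^1$-prolongations.
Suppose that $H$ is locally convex, or that it is regulated by $C^1$-prolongations.
Then the following statements are equivalent:
\begin{enumerate}
\item[\emph{(a)}] For every continuous, closable and condensing $F$, IVP~\eqref{IVP} satisfies local existence,
and it is maximally well-posed if and only if it satisfies local uniqueness.
\item[\emph{(b)}] For every $g \in C(\R,E)$, IVP~\eqref{IVP} with $F(t,\phi) = g(t)$ is maximally well-posed.
\item[\emph{(c)}] $H$ is $C^1$-prolongable, and $(t,\phi) \mapsto S_0(t)\phi$ is continuous on $\R_+ \times H$.
\end{enumerate}
\end{Theorem}

Conditions (N4) and (N5) imply that $F$ is closable and condensing and that local uniqueness holds.
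This remains true if the Lipschitz bound is relaxed to an Osgood bound.
On open domains, closability is automatic when $H$ is prolongable and regulated by prolongations,
and the condensing property is automatic when $\dim E < \infty$.
Thus Theorem~\ref{B} contains both Theorem~3 and Theorem~4 of \cite{N18} (Remark~\ref{rmk:contains}).
It also reduces (N3) to the case $v = 0$, and it supplies a converse.

\medskip
\textbf{$\bullet$ State-dependent DDEs:}
Let $I = [-r,0]$ with $r>0$, or $I = \R_-$.
Call $\omega \colon \R_+ \to \R_+$ a \textit{modulus} if it is continuous, nondecreasing, and vanishes exactly at $0$.
Call it an \textit{Osgood modulus} if, in addition, $\int_0^1 \mathrm{d}s/\omega(s) = \infty$.
Let $C^\omega_\mathrm{loc}(I,E)$ be the space of maps which have a multiple of $\omega$ as a modulus of continuity
on each compact interval.
For $\omega(s) = s$ this is $C^{0,1}_\mathrm{loc}(I,E)$.
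These spaces and $C(I,E)$ carry the compact-open topology.

\begin{Theorem}\label{C}
Let $E \ne \{0\}$ be any Banach space.
Let $f$ be continuous on an open subset of $\R \times E \times E$ and locally Lipschitzian in its last two variables.
Let $\tau$ be a continuous function from an open subset of $\R \times C(I,E)$ to $-I$.
\begin{enumerate}
\item Every continuous initial history in the domain of \eqref{sd} has a solution.
If it has only one maximal solution, then the solutions from nearby continuous data converge to that solution,
in the sense of Theorem~\ref{thm:dependence}.
\item If $\tau$ is almost locally Lipschitzian, then \eqref{sd} is maximally well-posed in $C^{0,1}_\mathrm{loc}(I,E)$.
\item Let $\omega$ be a concave modulus.
Then \eqref{sd} is maximally well-posed in $C^\omega_\mathrm{loc}(I,E)$ for all such $f$ and all locally Lipschitzian $\tau$
if and only if $\omega$ is an Osgood modulus.
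\end{enumerate}
\end{Theorem}

Statement 2 is \cite[Corollary 7.9]{N18} with the assumption $E = \R^n$ removed.
No compactness is assumed of $f$.
The compactness needed in the proof comes from the fact that the delay is a real number.

\medskip
\textbf{$\bullet$ Sharpness:}
It is not possible simply to delete the word ``uniformly'' from (N5).

\begin{Theorem}\label{D}
Consider either of the following cases:
\begin{enumerate}
\item[\emph{(i)}] $E$ is any infinite-dimensional Banach space, and $H = C([-2,0],E)$.
\item[\emph{(ii)}] $E = \R$, and $H = W^{1,2}([-2,0],\R)$.
\end{enumerate}
There is a continuous $F$ on an open subset of $\R \times H$ which is almost locally Lipschitzian
and locally Lipschitzian about $C^1$-prolongations,
such that \eqref{IVP} has unique maximal solutions but is not maximally well-posed.
This $F$ is closable in case \emph{(i)} and condensing in case \emph{(ii)}.
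\end{Theorem}

In case (i), $F$ is even locally Lipschitzian about prolongations.
So Theorem~4 of \cite{N18} is true precisely for finite-dimensional $E$, although its main application holds for every $E$.

\medskip
We now describe related work and the origin of the methods.
Almost locally Lipschitzian functionals are due to Mallet-Paret, Nussbaum, \& Paraskevopoulos~\cite{MNP}.
They were used for semiflows of finite-dimensional systems by Bal\'azs, Getto, \& R\"ost~\cite{BGR}.
Frohberg \& Waurick~\cite{FW} and Aigner \& Waurick~\cite{AW} developed an $H^1$-theory for Lipschitz initial histories,
in the latter paper with values in a Hilbert space.
The continuous dependence theorem of \cite{AW} concerns histories with a common Lipschitz bound.
Theorem~\ref{C} needs no such bound, and Theorem~\ref{D} shows that the bound cannot be dropped
for general almost Lipschitzian functionals.
On the other hand, the delays in \cite{FW,AW} may depend on the derivative of the history, which Theorem~\ref{C} does not cover.
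The uniqueness estimate in Theorem~\ref{C} is of the standard kind,
and the counterexample in its third statement is modeled on those of Driver~\cite{Driver} and Winston~\cite{Winston};
see also Rezounenko~\cite{Rez}.

The proof of Theorem~\ref{A} adapts the gliding hump method from the automatic continuity theory
of causal translation-invariant operators (Albrecht \& Neumann~\cite{AN}, Neumann \& Pt\'ak~\cite{NP}).
Measures of noncompactness were applied to ODEs by Ambrosetti~\cite{Amb},
and to RFDEs on Hale--Kato spaces by Shin~\cite{Shin}.
We combine them with Tonelli's approximations and with Kamke's principle that compactness and uniqueness give convergence.
Uniqueness without continuous dependence is a known phenomenon for non-Lipschitzian ODEs in infinite dimensions \cite{Sch,GS},
and the square root in our examples goes back to Dieudonn\'e~\cite{Dieu}.

Section~\ref{sec:notions} fixes the notions.
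Section~\ref{sec:spaces} treats history spaces and proves Theorem~\ref{A}.
Section~\ref{sec:conditions} gives criteria for the two conditions on $F$,
and Section~\ref{sec:existence} deals with existence and continuation.
Theorems~\ref{B} and \ref{D} are proved in Section~\ref{sec:continuity}, and Theorem~\ref{C} in Section~\ref{sec:sd}.

\subsubsection*{Notation}

We write $s_+ := \max\{s,0\}$ and $|y|_t := \sup_{0 \le s \le t}\|y(s)\|$, and $\zero$ is the zero history.
The $C^1$-norm is the sum of the supremum norms of a map and its derivative.
For a continuous $y \colon [0,T] \to E$, let
\[
	Py(t) := \int_0^{t_+} y(s)\dd s \qquad (t \le T).
\]
A vector $v \in E$ is identified with a constant map.

For $A \subset E$, the Hausdorff measure of noncompactness $\chi(A) \in [0,\infty]$ is the infimum of those $\mu$
for which finitely many balls of radius $\mu$ cover $A$.
It is monotone, subadditive and homogeneous, and it is unchanged by passing to the closed convex hull.

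We use two standard facts.
The \textit{tube lemma} says that a jointly continuous map is continuous in one variable
uniformly with respect to another variable ranging over a compact space.
\textit{Osgood's lemma} says that a continuous $m \ge 0$ with $m(t) \le \int_0^t \omega(m(s))\dd s$ vanishes identically
if $\omega$ is an Osgood modulus.

\section{Formulation and notions}\label{sec:notions}

The notions in the first two subsections are those of \cite{N18}.
The space $H$ need not be Hausdorff.

\subsection{Prolongations, and regulation of topology}

Let $k \in \{0,1\}$.
A \textit{$C^k$-prolongation} of $(\sigma,\psi)$ is a map $\gamma \colon J+I \to E$,
where $J$ is an interval with minimum $\sigma$, such that $I_\sigma\gamma = \psi$ and $\gamma|_J$ is of class $C^k$.
We omit $\sigma$ when $\sigma = 0$, and we omit the prefix $C^0$.
Let $\bar\psi$ be the prolongation of $\psi$ by the constant $\psi(0)$.
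Then $S_0(t)\psi = I_t\bar\psi$ and $S_v(t)\psi = S_0(t)\psi + I_tPv$.

\begin{definition}
\begin{itemize}
\item $H$ is \textit{closed under $C^k$-prolongations} if $I_t\gamma \in H$
for every $C^k$-prolongation $\gamma$ of an element of $H$ and every $t \in J$.
It is \textit{$C^k$-prolongable} if, moreover, each such curve $t \mapsto I_t\gamma$ is continuous.
\item $H$ is \textit{regulated by $C^k$-prolongations} if for every $T>0$ and every neighborhood $N$ of $\zero$
there is $\delta>0$ with the following property.
If $0 \le t \le T$ and $\beta$ is a $C^k$-prolongation of $\zero$ with $\|\beta\|_{C^k[0,t]} \le \delta$,
and with $\beta'(0) = 0$ in case $k=1$, then $I_t\beta \in N$.
\end{itemize}
\end{definition}

For brevity, we call $H$ \textit{admissible} if it is $C^1$-prolongable, it is regulated by $C^1$-prolongations,
and $(t,\phi) \mapsto S_0(t)\phi$ is continuous.

\subsection{Maximal well-posedness}

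A \textit{solution} from $p = (\sigma,\psi) \in \dom(F)$ always means a $C^1$-solution.
That is, it is a $C^1$-prolongation $x$ of $p$ on a non-degenerate interval $J$
with $(t,I_tx) \in \dom(F)$ and $\dot x(t) = F(t,I_tx)$ for all $t \in J$.
\textit{Local existence} means that every $p$ has a solution.
\textit{Local uniqueness} at $p$ means that any two solutions from $p$ agree near $\sigma$.

We use the following elementary properties (cf.\ \cite[Appendix B]{N18}).
Two solutions joined end to end form a solution, and by Zorn's lemma every solution extends to a maximal one.
Under local existence, a maximal solution has an interval $J$ of the form $[\sigma,\sigma+\ell)$,
and its tails are again maximal solutions.
If local uniqueness holds at every point $(t,I_tx)$ of a maximal solution $x$ from $p$,
then every solution from $p$ is a restriction of $x$.

IVP~\eqref{IVP} is \textit{maximally well-posed} if each $p = (\sigma,\psi) \in \dom(F)$ has a unique maximal solution $x_p$,
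defined for $\sigma \le t < \sigma+\ell(p)$, and the \textit{solution process}
\[
	\mathcal{P}_F(t,p) := I_{\sigma+t}x_p \qquad (0 \le t < \ell(p))
\]
is a continuous map whose domain is open in $\R_+ \times \dom(F)$.
The algebraic axioms of a process then follow from uniqueness.

\subsection{Normalization, and boxes}

Suppose that $H$ is closed under $C^1$-prolongations.
Let
\[
	B_\delta := \{\, y \in C([0,1],E) : y(0) = 0,\ |y|_1 \le \delta \,\}.
\]
For $p = (\sigma,\psi) \in \dom(F)$, $0 \le t \le 1$ and $y \in C([0,1],E)$, define
\[
	\Phi_p(t,y) := \bigl(\sigma+t,\ S_0(t)\psi + I_tP(F(p)+y)\bigr), \qquad
	G_py(t) := F(\Phi_p(t,y)) - F(p),
\]
the latter whenever $\Phi_p(t,y) \in \dom(F)$.
Both depend only on $y|_{[0,t]}$.
We may therefore regard a continuous map on $[0,t]$ as an element of $C([0,1],E)$ by extending it constantly.

The \textit{normalized derivative} of a $C^1$-prolongation $x$ of $p$ is $y(s) := \dot x(\sigma+s) - F(p)$.
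It satisfies $(\sigma+s,I_{\sigma+s}x) = \Phi_p(s,y)$.
Hence $x$ is a solution on $[\sigma,\sigma+t]$ if and only if $y = G_py$ on $[0,t]$.
Note that $G_py(0) = 0$.

\begin{definition}
A \textit{box} at $p_0 \in \dom(F)$ is a triple $(W,T,\delta)$,
where $W$ is an open neighborhood of $p_0$ in $\dom(F)$, $0<T\le 1$ and $\delta>0$, such that
\[
	\Phi_p(t,y) \in \dom(F) \qquad (p \in W,\ 0 \le t \le T,\ y \in B_\delta).
\]
\end{definition}

The set $\{\Phi_p(t,y) : t \le T,\ y \in B_\delta\}$ lies between the rectangles
$\varLambda^1_p(T,\delta;F)$ and $\varLambda^1_p(T,2\delta;F)$ of \cite{N18}.
Accordingly, the only consequences of (N4) and (N5) that we need, apart from continuity, are the following.
By (N4), there is a box at every point.
By (N5), this box can be chosen so that
\begin{equation}\label{Osg}
	\|G_py_1(t) - G_py_2(t)\| \le \omega(|Py_1-Py_2|_t)
	\qquad (p \in W,\ t \le T,\ y_1,y_2 \in B_\delta)
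\end{equation}
holds with $\omega(s) = Ls$.
The non-uniform condition, \textit{local Lipschitz about $C^1$-prolongations},
requires the Lipschitz bound only on a rectangle based at the single point $p_0$.

\subsection{Closable and condensing functionals}\label{subsec:conditions}

\begin{definition}
$F$ is \textit{closable} (about $C^1$-prolongations) at $p_0$ if there is a box $(W,T,\delta)$ at $p_0$ with the following property.
Let $0<t\le T$, let $(p_\alpha)$ be a net converging in $W$, and let $y_\alpha \in B_\delta$. Then
\begin{equation}\label{Cl}
	Py_\alpha \text{ converges uniformly on } [0,t]
	\ \Longrightarrow\
	G_{p_\alpha}y_\alpha \text{ converges uniformly on } [0,t]. \tag{Cl}
\end{equation}
\end{definition}

\begin{definition}
$F$ is \textit{condensing} (about $C^1$-prolongations) at $p_0$ if there are a box $(W,T,\delta)$ at $p_0$
and an Osgood modulus $\omega$ such that for all $A \subset B_\delta$ and $0 \le t \le T$,
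\begin{equation}\label{Co}
	\inf_V \chi\{ G_py(s) : p \in V,\ y \in A,\ s \in [0,t] \}
	\le \omega\bigl(\chi\{ Py(s) : y \in A,\ s \in [0,t] \}\bigr). \tag{Co}
\end{equation}
Here $V$ runs over the neighborhoods of $p_0$ in $W$.
\end{definition}

When no point is mentioned, these properties are required at every point of $\dom(F)$.
Both persist when $W$, $T$ and $\delta$ are decreased.

\section{Prolongations and history spaces}\label{sec:spaces}

\subsection{Automatic regulation}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Let $X$ be the Banach space of all $C^k$-maps $\beta \colon \R \to E$ which vanish on $\R_-$ and have finite $C^k$-norm $\|\beta\|_X$.
For $\beta \in X$, the curve $\R \ni t \mapsto I_t\beta \in H$ is continuous and vanishes for $t \le 0$.
Fix a continuous seminorm $q$ on $H$, and put
\[
	M(t) := \sup\{\, q(I_s\beta) : s \le t,\ \|\beta\|_X \le 1 \,\} \in [0,\infty].
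\]
Then $M$ is nondecreasing and vanishes on $\R_-$.

\textbf{Step 1. Finiteness of $M$.}
Suppose that $a := \sup\{t : M(t)<\infty\}$ is finite.
Let $\ep_n := 2^{-n}$, $s_1 := 0$ and $s_{n+1} := s_n + 2\ep_n$, so that $s_n<2$.
We have $M(a-\ep_n) < \infty = M(a+\ep_n)$.
Hence we can choose, inductively, $\beta_n \in X$ with $\|\beta_n\|_X \le 2^{-n}$ and $t_n \in [0,a+\ep_n]$ such that
\begin{equation}\label{hump}
	q(I_{t_n}\beta_n) \ge n + M(a-\ep_n) + \sum_{j<n}\ \sup_{t \le a+3} q(I_t\beta_j).
\end{equation}
The suprema are finite by the continuity of the curves. Define
\[
	\beta := \sum_{j \ge 1}\beta_j(\cdot - s_j), \qquad
	\rho_n := \sum_{j>n}\beta_j(\cdot - s_j + s_{n+1}).
\]
Both series converge in $X$, and $\|\rho_n\|_X \le 1$.
At the time $u_n := s_n+t_n \in [0,a+3]$, we have the finite decomposition
\[
	I_{u_n}\beta = \sum_{j<n} I_{u_n-s_j}\beta_j + I_{t_n}\beta_n + I_{t_n-2\ep_n}\rho_n .
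\]
Since $t_n-2\ep_n \le a-\ep_n$, the last term has seminorm at most $M(a-\ep_n)$.
Now \eqref{hump} gives $q(I_{u_n}\beta) \ge n$ for all $n$.
This contradicts the continuity of $t \mapsto q(I_t\beta)$ on $[0,a+3]$.

\textbf{Step 2. Regulation.}
Let $\beta$ be a prolongation on $[0,t]$ as in the definition of regulation, with $t \le T$ and norm at most $\delta$.
For $s>t$, extend it by $\beta(t)$ if $k=0$, and by $\beta(t) + (1-e^{t-s})\beta'(t)$ if $k=1$.
This gives an element of $X$ of norm at most $2\delta$, so $q(I_t\beta) \le 2\delta M(T)$.
Every neighborhood of $\zero$ contains the unit ball of some continuous seminorm, and the conclusion follows.
\end{proof}

The next example shows that local convexity is needed.
It uses the non-Archimedean Hahn--Banach theorem.

\begin{fact}[Ingleton~\cite{Ing}]
Let $V_0$ and $V$ be ultrametric normed spaces over a non-Archimedean valued field.
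Suppose that every decreasing sequence of closed balls in $V$ has a common point.
Then every linear map $D$ from a subspace of $V_0$ into $V$ with $\|Du\| \le \|u\|$
extends linearly to $V_0$ with the same bound.
\end{fact}

\begin{example}\label{ex:nonconvex}
Let $\mathbb{K}$ be the field of formal series $\kappa = \sum_j c_jZ^{t_j}$,
with real coefficients and real exponents $t_0<t_1<\cdots$ that are finite in number or tend to $\infty$.
Put $|\kappa| := e^{-t_0}$ when $c_0 \ne 0$.
Let $V$ be the space of classes of measurable functions $u \colon \R \to \R$ vanishing near $-\infty$.
Define $\kappa u := \sum_j c_ju(\cdot-t_j)$, which is a locally finite sum.
Put $\|u\| := e^{-a}$, where $a$ is the infimum of the essential support of $u$.
Then $V$ is an ultrametric normed space over $\mathbb{K}$.
A closed ball prescribes $u$ on a left half-line, so nested balls have a common point by gluing.

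Let $V_2 \subset V_0 \subset V$ be the subspaces of $C^2$-functions and of continuous functions.
By Ingleton's theorem, the second derivative $V_2 \to V$ extends to a $\mathbb{K}$-linear map $D \colon V_0 \to V$
with $\|Du\| \le \|u\|$.
Thus $D$ commutes with translations, and $(Du)|_{\R_-}$ depends only on $u|_{\R_-}$.
Give $H := C_\mathrm{c}(\R_-,\R)$ the linear metric topology defined by
\[
	\|\phi\|_\infty + \int_{-\infty}^0 \min\{1,|D\phi|\}\dd\theta .
\]
Translation is continuous in measure on bounded intervals, so $H$ is prolongable, and hence $C^1$-prolongable.
However, $\beta_n(t) := n^{-3/2}t_+^3\sin nt$ tends to $0$ in $C^1[0,1]$,
while $\int_0^1\min\{1,|\beta_n''|\}\dd t \to 1$.
Therefore $H$ is regulated neither by $C^1$-prolongations nor by prolongations.
\end{example}

We do not decide whether such an example exists with $S_0$ continuous.

\subsection{Joint continuity}

\begin{lemma}\label{lem:joint}
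If $H$ is admissible, then for every $T>0$ the map
\[
	[0,T] \times H \times C([0,T],E) \ni (t,\psi,y) \mapsto S_0(t)\psi + I_tPy \in H
\]
is continuous. In particular, \emph{(N3)} holds.
\end{lemma}

\begin{proof}
The curve $t \mapsto I_tPy$ is continuous for each $y$.
It therefore suffices to show that $I_tPy \to \zero$ uniformly in $t \in [0,T]$ as $y \to 0$.
For $y$ with $y(0) = 0$, this is regulation.
Writing $y = (y-y(0)) + y(0)$, we are left with constants $v \in E$.

Fix $c \in C^1(\R)$ with $c = 0$ on $\R_-$ and $c' = 1$ on $[1,\infty)$.
Evaluating both sides at $\theta \in I$ shows that
\[
	I_tPv = I_{1+t}(cv) - S_0(t)I_1(cv).
\]
As $v \to 0$, the first term tends to $\zero$ uniformly in $t \in [0,T]$ by regulation.
In particular $I_1(cv) \to \zero$.
So the second term also tends to $\zero$ uniformly, by the continuity of $S_0$ and the tube lemma.
\end{proof}

\begin{remark}\label{rmk:joint}
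Let $H$ be admissible and $F$ be continuous.
By Lemma~\ref{lem:joint}, $(p,t,y) \mapsto \Phi_p(t,y)$ is continuous, and $\Phi_{p_0}(0,0) = p_0$.
Hence all the points $\Phi_p(t,y)$ lie in any prescribed neighborhood of $p_0$ once $W$, $T$ and $\delta$ are small.
In particular, boxes exist whenever $\dom(F)$ is open.
On any box, the map $W \times B_\delta \ni (p,y) \mapsto G_py \in C([0,T],E)$ is continuous by the tube lemma.
\end{remark}

\section{Properties of closable and condensing functionals}\label{sec:conditions}

In this section and the next, $H$ is admissible and $F$ is continuous.

\subsection{Freezing a compact parameter}

The following criterion allows arbitrary non-Lipschitzian dependence on the history,
provided that it enters through a parameter in a compact space.

\begin{proposition}\label{prop:freeze}
Let $(W,T,\delta)$ be a box at $p_0$, and let $U := \{\Phi_p(t,y) : p \in W,\ t \le T,\ y \in B_\delta\}$.
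Suppose that there are a compact space $K$, a continuous map $\tilde F \colon U \times K \to E$,
and an Osgood modulus $\omega$ such that
\begin{enumerate}
\item[\emph{(i)}] for each $u \in U$ there is $\kappa \in K$ with $F(u) = \tilde F(u,\kappa)$, and
\item[\emph{(ii)}] for all $\kappa \in K$, $p \in W$, $t \le T$ and $y_1,y_2 \in B_\delta$,
\[
	\bigl\|\tilde F(\Phi_p(t,y_1),\kappa) - \tilde F(\Phi_p(t,y_2),\kappa)\bigr\| \le \omega(|Py_1-Py_2|_t).
\]
\end{enumerate}
Then $F$ is condensing at $p_0$.
\end{proposition}

\begin{proof}
Let $A \subset B_\delta$, $t \le T$, and $\mu > \chi\{Py(s) : y \in A,\ s \in [0,t]\}$.
Cover this set by finitely many balls of radius $\mu$, and take a finite grid in $[0,t]$ of mesh at most $\mu/(2\delta)$.
Sort the elements $y \in A$ according to the balls that contain the values of $Py$ at the grid points,
and pick one element from each class.
Each $Py$ is $\delta$-Lipschitz continuous.
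We thus obtain $y_1,\dots,y_N \in A$ such that every $y \in A$ satisfies $|Py-Py_j|_t \le 3\mu$ for some $j$.

The set
\[
	C := \{\, \tilde F(\Phi_{p_0}(s,y_j),\kappa) - F(p_0) : s \in [0,t],\ \kappa \in K,\ j \le N \,\}
\]
is compact.
Given $\ep>0$, the tube lemma yields a neighborhood $V$ of $p_0$ such that,
for $p \in V$, every $\tilde F(\Phi_p(s,y_j),\kappa) - F(p)$ is within $\ep$ of $C$.
By (i) and (ii), $G_py(s)$ is then within $\omega(3\mu)+\ep$ of $C$ for all $p \in V$, $y \in A$ and $s \in [0,t]$.
This proves \eqref{Co} with the Osgood modulus $s \mapsto \omega(3s)$.
\end{proof}

\begin{corollary}\label{cor:finite}
If $\dim E<\infty$ and there is a box at $p_0$, then $F$ is condensing at $p_0$.
\end{corollary}

\begin{proof}
By Remark~\ref{rmk:joint}, we may shrink the box so that $F(U)$ lies in a closed ball $K \subset E$.
Take $\tilde F(u,\kappa) := \kappa$.
\end{proof}

\subsection{Lipschitz and Osgood conditions}

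\begin{proposition}\label{prop:osgood}
Suppose that \eqref{Osg} holds on a box at $p_0$ with an Osgood modulus $\omega$.
Then $F$ is closable and condensing at $p_0$, and local uniqueness holds at $p_0$.
For local uniqueness, \eqref{Osg} is needed only for $p = p_0$.
\end{proposition}

\begin{proof}
The condensing property is Proposition~\ref{prop:freeze} with $K$ a single point.

Let $p_\alpha \to p$ in $W$, and let $Py_\alpha$ converge uniformly on $[0,t]$.
Given $\ep>0$, choose $\alpha_0$ with $\omega(|Py_\alpha-Py_{\alpha_0}|_t) \le \ep$ for $\alpha \ge \alpha_0$.
For these $\alpha$,
\[
	|G_{p_\alpha}y_\alpha - G_py_{\alpha_0}|_t \le \ep + |G_{p_\alpha}y_{\alpha_0} - G_py_{\alpha_0}|_t ,
\]
and the last term tends to $0$ by Remark~\ref{rmk:joint}.
So $(G_{p_\alpha}y_\alpha)$ is a Cauchy net, and \eqref{Cl} holds.

Finally, the normalized derivatives $y_1,y_2$ of two solutions from $p_0$ belong to $B_\delta$ on a short interval.
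On that interval $m(t) := |Py_1-Py_2|_t$ satisfies $m(t) \le \int_0^t\omega(m(s))\dd s$, so $m = 0$.
\end{proof}

\subsection{Prolongable history spaces}

Following \cite{N18}, $\dom(F)$ is a \textit{uniform neighborhood by prolongations} of $p_0$
if there are a neighborhood $W$ of $p_0$ in $\dom(F)$ and $T_0,\delta_0>0$ such that
\[
	\Psi_p(t,\beta) := (\sigma+t,\ S_0(t)\psi + I_t\beta) \in \dom(F)
\]
for all $p = (\sigma,\psi) \in W$, all $t \le T_0$, and all prolongations $\beta$ of $\zero$ with $|\beta|_t \le \delta_0$.

\begin{proposition}\label{prop:closable}
Suppose that $H$ is prolongable and regulated by prolongations.
If $\dom(F)$ is open, or more generally is a uniform neighborhood by prolongations of $p_0$, then $F$ is closable at $p_0$.
\end{proposition}

\begin{proof}
By the hypotheses on $H$, the map $(p,t,\beta) \mapsto \Psi_p(t,\beta)$ is continuous when $\beta$ carries the supremum norm.
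In particular, an open domain is a uniform neighborhood by prolongations.
Shrink $W$ to an open neighborhood on which $\|F\| \le M$.
Take $\delta := 1$ and $T := \min\{1,T_0,\delta_0/(M+1)\}$.
For $p \in W$, $y \in B_\delta$ and $t \le T$, we have $\Phi_p(t,y) = \Psi_p(t,\beta)$
with $\beta := P(F(p)+y)$ and $|\beta|_T \le \delta_0$.
So $(W,T,\delta)$ is a box.

Suppose that $p_\alpha \to p$ in $W$ and that $Py_\alpha$ converges uniformly on $[0,t]$.
Then $\beta_\alpha := P(F(p_\alpha)+y_\alpha)$ converges uniformly on $[0,t]$
to a prolongation $\beta$ of $\zero$ with $|\beta|_t \le \delta_0$.
By the tube lemma, $F(\Psi_{p_\alpha}(s,\beta_\alpha)) \to F(\Psi_p(s,\beta))$ uniformly in $s \in [0,t]$.
This gives \eqref{Cl}.
\end{proof}

\section{Existence and continuation}\label{sec:existence}

\subsection{Stable boxes, and compactness}

We call a box \textit{stable} if it satisfies \eqref{Cl}, and $|G_py|_T \le \delta/2$ for all $p \in W$ and $y \in B_\delta$.

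\begin{lemma}\label{lem:stable}
A box at $p_0$ satisfying \eqref{Cl} is stable once $W$ and $T$ are sufficiently small.
\end{lemma}

\begin{proof}
Otherwise there are nets $p_\alpha \to p_0$, $0<t_\alpha \to 0$ and $y_\alpha \in B_\delta$
with $\|G_{p_\alpha}y_\alpha(t_\alpha)\| > \delta/2$.
Multiply $y_\alpha(s)$ by $\min\{1,(2-s/t_\alpha)_+\}$.
This does not change $G_{p_\alpha}y_\alpha(t_\alpha)$, and it makes $Py_\alpha \to 0$ uniformly.
By \eqref{Cl}, $G_{p_\alpha}y_\alpha$ converges uniformly on the original interval $[0,T]$.
Its limit is continuous and vanishes at $0$.
Hence $G_{p_\alpha}y_\alpha(t_\alpha) \to 0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(W,T,\delta)$ be a box at $p_0$ satisfying \eqref{Cl} and \eqref{Co}.
Let $p_\alpha \to p_0$ in $W$, $0 \le h_\alpha \to 0$, and $y_\alpha \in B_\delta$ be nets with
\begin{equation}\label{Tonelli}
	y_\alpha(t) = G_{p_\alpha}y_\alpha\bigl((t-h_\alpha)_+\bigr) \qquad (0 \le t \le T).
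\end{equation}
Then a subnet of $(y_\alpha)$ converges uniformly on $[0,T]$ to some $y \in B_\delta$ with $y = G_{p_0}y$ on $[0,T]$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Convergence of the primitives.}
Let $A_\alpha := \{y_{\alpha'} : \alpha' \ge \alpha\}$, and define
\[
	n_\alpha(t) := \chi\{y(s) : y \in A_\alpha,\ s \in [0,t]\}, \qquad
	m_\alpha(t) := \chi\{Py(s) : y \in A_\alpha,\ s \in [0,t]\}.
\]
These decrease in $\alpha$, to limits $n(t) \le \delta$ and $m(t)$.

Fix $\alpha$ and a neighborhood $V$ of $p_0$.
For all large $\alpha'$, \eqref{Tonelli} shows that the set defining $n_{\alpha'}(t)$ is contained in
$\{G_py(s) : p \in V,\ y \in A_\alpha,\ s \in [0,t]\}$.
So \eqref{Co} gives $n(t) \le \omega(m_\alpha(t))$, and therefore $n(t) \le \omega(m(t))$.

Let $t \le s \le t'$.
Since $y(0) = 0$, the difference $Py(s)-Py(t)$ lies in $(t'-t)$ times the closed convex hull of $y([0,t'])$.
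It follows that
\[
	0 \le m(t')-m(t) \le (t'-t)\,n(t') \le (t'-t)\,\omega(m(t')).
\]
Thus $m$ is Lipschitz continuous, $m(0) = 0$, and $m' \le \omega(m)$ almost everywhere.
By Osgood's lemma, $m(T) = 0$.

Pass to a universal subnet.
For each $s \in [0,T]$ and $\ep>0$, the net $Py_\alpha(s)$ eventually lies in a finite union of balls of radius $\ep$,
and hence eventually in one of them.
So $Py_\alpha$ converges pointwise.
The convergence is uniform because the maps are $\delta$-Lipschitz continuous.

\textbf{Step 2. Convergence of the derivatives.}
By \eqref{Cl}, $G_{p_\alpha}y_\alpha$ converges uniformly on $[0,T]$ to a continuous map $y$.
By \eqref{Tonelli} and the uniform continuity of $y$, also $y_\alpha \to y$ uniformly on $[0,T]$.
Remark~\ref{rmk:joint} now gives $y = G_{p_0}y$.
\end{proof}

\subsection{Local existence without Lipschitz condition}

\begin{theorem}\label{thm:existence}
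If $F$ is closable and condensing at $p_0$, then there is a solution from $p_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stable}, there is a stable box at $p_0$ satisfying \eqref{Co}.
For $j \ge 1$, let $h := T/j$ and put $y_j := 0$ on $[0,h]$.
Define $y_j$ successively on $[h,2h], [2h,3h], \dots$ by $y_j(t) := G_{p_0}y_j(t-h)$.
The right-hand side involves only values that are already defined.
The resulting map is continuous, and it belongs to $B_\delta$ by stability.
Lemma~\ref{lem:compact} yields a fixed point of $G_{p_0}$ on $[0,T]$, which is the normalized derivative of a solution.
\end{proof}

\begin{lemma}\label{lem:continuation}
Suppose that \eqref{IVP} satisfies local existence, and let $(W,T,\delta)$ be a stable box.
Then every maximal solution from $p = (\sigma,\psi) \in W$ is defined on $[\sigma,\sigma+T]$,
and its normalized derivative $y$ satisfies $|y|_T \le \delta/2$.
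\end{lemma}

\begin{proof}
Let the solution be defined for times in $[\sigma,\sigma+\ell)$.
If $t \le T$, $t<\ell$ and $|y|_t \le \delta$, then $|y|_t = |G_py|_t \le \delta/2$.
Since $y(0) = 0$, continuity gives $|y|_t \le \delta/2$ for all $t \le T$ with $t<\ell$.

Suppose that $\ell \le T$.
Take $t_j \uparrow \ell$, and let $y_j(s) := y(\min\{s,t_j\})$.
Then $y_j \in B_\delta$, and $Py_j$ converges uniformly on $[0,\ell]$.
By \eqref{Cl}, $G_py_j$ converges uniformly on $[0,\ell]$ to a continuous map.
This map agrees with $y$ on $[0,\ell)$, because $G_py_j = y$ on $[0,t_j]$.
So $y$ extends to an element of $B_\delta$, and $y = G_py$ on $[0,\ell]$ by continuity.
The solution therefore extends to time $\sigma+\ell$, contrary to maximality.
\end{proof}

\section{Continuity of solution processes}\label{sec:continuity}

\subsection{Continuous dependence at points of uniqueness}

\begin{theorem}\label{thm:dependence}
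Let $H$ be admissible, and let $F$ be continuous, closable and condensing.
Suppose that $p_0 = (t_0,\phi_0)$ has only one maximal solution $x$, and that $x$ is defined at time $t_0+b$, where $b>0$.
Let $p_\alpha = (\sigma_\alpha,\psi_\alpha) \to p_0$ in $\dom(F)$, and let $x_\alpha$ be any maximal solution from $p_\alpha$.
Then $x_\alpha$ is eventually defined at time $\sigma_\alpha+b$, and uniformly in $s \in [0,b]$,
\[
	\dot x_\alpha(\sigma_\alpha+s) \to \dot x(t_0+s) \ \text{ in } E, \qquad
	I_{\sigma_\alpha+s}x_\alpha \to I_{t_0+s}x \ \text{ in } H .
\]
\end{theorem}

\begin{proof}
Local existence holds by Theorem~\ref{thm:existence}. Write
\[
	p(s) := (t_0+s,I_{t_0+s}x), \qquad p_\alpha(s) := (\sigma_\alpha+s,I_{\sigma_\alpha+s}x_\alpha).
\]
Call $c \in [0,b]$ \textit{good} if $x_\alpha$ is eventually defined at time $\sigma_\alpha+c$
and $\dot x_\alpha(\sigma_\alpha+\cdot) \to \dot x(t_0+\cdot)$ uniformly on $[0,c]$.
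If $c$ is good, then $p_\alpha(s) \to p(s)$ uniformly on $[0,c]$ by Lemma~\ref{lem:joint} and the tube lemma.
So we need only show that $b$ is good.
Since $F(p_\alpha) \to F(p_0)$, the good numbers form an interval containing $0$.
The next two steps show that this interval is $[0,b]$.

\textbf{Step 1. If $c<b$ is good, then some larger number is good.}
Take a stable box $(W,T,\delta)$ at $p(c)$ satisfying \eqref{Co}, with $T \le b-c$.
Eventually $p_\alpha(c) \in W$.
By Lemma~\ref{lem:continuation}, the tail of $x_\alpha$ from $p_\alpha(c)$ then exists for time $T$,
and its normalized derivative $y_\alpha \in B_\delta$ is a fixed point of $G_{p_\alpha(c)}$ on $[0,T]$.

By Lemma~\ref{lem:compact} with $h_\alpha = 0$, every subnet of $(y_\alpha)$ has a further subnet
converging uniformly to a fixed point of $G_{p(c)}$.
Such a fixed point gives a solution from $p(c)$.
Joined to $x$ at time $t_0+c$, it gives a solution from $p_0$, which must be a restriction of $x$.
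Hence the whole net $(y_\alpha)$ converges uniformly to the normalized derivative of the tail of $x$.
As $F(p_\alpha(c)) \to F(p(c))$, the number $c+T$ is good.

\textbf{Step 2. If $0<c\le b$ and all $c'<c$ are good, then $c$ is good.}
Take a stable box $(W,T,\delta)$ at $p(c)$.
By the continuity of $p(\cdot)$, choose $c'<c$ with $p(c') \in W$ and $t := c-c' \le T$.
Eventually $p_\alpha(c') \in W$, so $x_\alpha$ is defined at time $\sigma_\alpha+c$ by Lemma~\ref{lem:continuation}.

Let $y_\alpha$ and $y$ be the normalized derivatives on $[0,t]$ of the tails from $p_\alpha(c')$ and $p(c')$.
They belong to $B_\delta$, and $y_\alpha \to y$ uniformly on compact subsets of $[0,t)$.
By boundedness, $Py_\alpha \to Py$ uniformly on $[0,t]$.
Now \eqref{Cl} shows that $y_\alpha = G_{p_\alpha(c')}y_\alpha$ converges uniformly on $[0,t]$.
The limit is continuous, so it equals $y$.
Thus $c$ is good.
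\end{proof}

\subsection{Maximal well-posedness}

\begin{corollary}\label{cor:WP}
Let $H$ and $F$ be as in Theorem~\ref{thm:dependence}.
Let $H_0 \subset H$ be an admissible history space with continuous inclusion,
and let $F_0$ be the restriction of $F$ to $\dom(F) \cap (\R \times H_0)$.
If local uniqueness holds at every point of $\dom(F_0)$, then the IVP for $F_0$ is maximally well-posed in $H_0$.
\end{corollary}

\begin{proof}
Solutions from $\dom(F_0)$ have all their histories in $H_0$, since $H_0$ is closed under $C^1$-prolongations.
So $F$ and $F_0$ have the same solutions from these points, and each such point has exactly one maximal solution.

Let $(s_\alpha,p_\alpha) \to (s,p_0)$ in $\R_+ \times \dom(F_0)$ with $s<\ell(p_0)$, and choose $b \in (s,\ell(p_0))$.
By Theorem~\ref{thm:dependence}, eventually $\ell(p_\alpha)>b>s_\alpha$, so the domain of $\mathcal{P}_{F_0}$ is open.
By the same theorem, the derivatives of the solutions converge uniformly on $[0,b]$.
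Lemma~\ref{lem:joint}, applied to $H_0$, gives $\mathcal{P}_{F_0}(s_\alpha,p_\alpha) \to \mathcal{P}_{F_0}(s,p_0)$ in $H_0$.
\end{proof}

A linear subspace of $H$ which is closed under $C^1$-prolongations is admissible in the relative topology,
so it may be taken as $H_0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
(c) $\Rightarrow$ (a):
The space $H$ is regulated by $C^1$-prolongations, either by hypothesis or by Theorem~\ref{A}.
It is therefore admissible.
Local existence is Theorem~\ref{thm:existence}.
Local uniqueness implies maximal well-posedness by Corollary~\ref{cor:WP} with $H_0 = H$.
The converse holds because every solution extends to a maximal one.

(a) $\Rightarrow$ (b):
For $F(t,\phi) = g(t)$ on $\R \times H$, we have $G_py(t) = g(\sigma+t)-g(\sigma)$.
Hence \eqref{Cl} holds, and the left-hand side of \eqref{Co} is $0$.
Local uniqueness is clear.

(b) $\Rightarrow$ (c):
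For $g = 0$ we have $\mathcal{P}_F(t,(0,\phi)) = S_0(t)\phi$, so $S_0$ is continuous.
A $C^1$-prolongation $\gamma$ of $\psi \in H$ on a compact interval solves $\dot x = g(t)$
for any continuous extension $g$ of $\dot\gamma$.
So $t \mapsto I_t\gamma = \mathcal{P}_F(t,(0,\psi))$ is continuous.
\end{proof}

\begin{remark}\label{rmk:contains}
Theorem~3 of \cite{N18} follows from Theorem~\ref{B} and Proposition~\ref{prop:osgood}.

Theorem~4 of \cite{N18} assumes that $E = \R^n$, that $H$ is prolongable and regulated by prolongations with $S_0$ continuous,
and that $F$ is continuous and locally Lipschitzian about prolongations on a uniform neighborhood by prolongations.
It follows from Theorem~\ref{B}, Proposition~\ref{prop:closable}, Corollary~\ref{cor:finite},
and the last sentence of Proposition~\ref{prop:osgood}.

Using Corollary~\ref{cor:WP} in the same way, one obtains \cite[Theorem 6.7]{N18},
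under the uniform neighborhood hypothesis that its proof uses.
\end{remark}

\subsection{Failure of continuous dependence}

We recall the following notion from \cite{MNP,N18}.
A map $g$ on a subset of $\R \times H$ is \textit{almost locally Lipschitzian}
if, for every point of its domain and every sequence $(M_j)$ of positive numbers,
there are a neighborhood of that point and $L>0$ such that
\[
	\|g(t,\phi_1)-g(t,\phi_2)\| \le L\|\phi_1-\phi_2\|_\infty
\]
for all $(t,\phi_1),(t,\phi_2)$ in the neighborhood satisfying two conditions:
$\phi_1-\phi_2$ has compact support, and $\lip(\phi_i|_{I \cap [-j,0]}) \le M_j$ for $i = 1,2$ and all $j$.
If the second condition can be omitted, $g$ is \textit{locally Lipschitzian}.

\begin{fact}[Josefson~\cite{Jos}, Nissenzweig~\cite{Nis}]
The dual of every infinite-dimensional Banach space contains a sequence of norm-one functionals
which converges to $0$ in the weak$^*$ topology.
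\end{fact}

\begin{proof}[\textbf{Proof of Theorem~\ref{D}}]
Both history spaces are admissible; in case (ii) this follows from the continuity of translation in $L^2$.
Let $\dom(F) := (-\frac12,\frac12) \times H$.

\textbf{Step 1. Construction.}
Let $\vartheta \colon \R \to [0,1]$ be Lipschitz continuous, with $\vartheta(1) = 1$ and $\vartheta = 0$ outside $(\frac12,2)$.
For $n \ge 1$, put $h_n := 4^{-n}/(n+1)$ and
\[
	\lambda_n(t,\phi) := \vartheta\bigl(4^n\|\phi(-1-t)\|\bigr)\,
	\min\Bigl\{1,\Bigl(\frac{\|\phi(-1-t+h_n)-\phi(-1-t)\|}{h_n}-n\Bigr)_+\Bigr\}.
\]
At each point, at most one $\lambda_n$ is nonzero.
Moreover, $\lambda_n(t,I_t\gamma)$ depends only on $\gamma(-1)$ and $\gamma(-1+h_n)$.
It is therefore constant along all prolongations of a given point of $\dom(F)$.

In case (i), take a weak$^*$ null sequence of norm-one functionals $e_n^*$,
and vectors $e_n$ with $e_n^*(e_n) = 1$ and $\|e_n\| \le 2$. Put
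\[
	c_n(t,\phi) := e_n^*(\phi(0)), \qquad w_n(t) := e_n.
\]
In case (ii), put
\[
	c_n(t,\phi) := \int_{-t_+}^0 \phi'(\theta)\sin(n(t+\theta))\dd\theta, \qquad w_n(t) := \sin nt.
\]
In both cases $c_n$ is continuous, it is linear in $\phi$, and $|c_n(t,\phi)| \le \|\phi\|_H$.
For fixed $\phi$, we have $c_n(t,\phi) \to 0$ uniformly in $t$; in case (ii) this is the Riemann--Lebesgue lemma.
Also $|c_n(t,\phi)| \le (1+n)\|\phi\|_\infty$; in case (ii) this follows by integration by parts.
Define
\[
	F(t,\phi) := \sum_{n \ge 1}\lambda_n(t,\phi)\sqrt{|c_n(t,\phi)|+4^{-n}}\ w_n(t).
\]

\textbf{Step 2. Properties of $F$.}
Each term is continuous, and the sum is locally finite where $\phi(-1-t) \ne 0$.
Suppose that $\phi(-1-t) = 0$, so that $F(t,\phi) = 0$.
As $(\tilde t,\tilde\phi) \to (t,\phi)$, the index $n$ of the nonzero term, if there is one, tends to $\infty$, and
\[
	|c_n(\tilde t,\tilde\phi)| \le |c_n(\tilde t,\phi)| + \|\tilde\phi-\phi\|_H \to 0 .
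\]
So $F$ is continuous.

Along the prolongations of a given point, $F$ is either zero or a single fixed term with a constant coefficient $\lambda_n$.
That term is Lipschitzian for $\|\cdot\|_\infty$.
Hence $F$ is locally Lipschitzian about $C^1$-prolongations, and also about prolongations in case (i).
Picard iteration gives a unique solution up to time $\frac12$.

If $\lip(\phi) \le M$, then $\lambda_n(t,\phi) = 0$ for $n \ge M$.
The finitely many remaining terms are locally Lipschitzian, so $F$ is almost locally Lipschitzian.
Finally, $F$ is closable in case (i) by Proposition~\ref{prop:closable},
and condensing in case (ii) by Corollary~\ref{cor:finite}.

\textbf{Step 3. Discontinuity.}
The solution from $(0,\zero)$ is $0$.
Fix a unit vector $e \in E$, and let
\[
	\psi_n(\theta) := 4^{-n}\bigl(1-|\theta+1|/h_n\bigr)_+\,e .
\]
Then $\|\psi_n\|_\infty = 4^{-n}$ and $\|\psi_n'\|_{L^2}^2 = 2(n+1)4^{-n}$, so $\psi_n \to \zero$ in $H$.
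Also $\lambda_n(0,\psi_n) = 1$.
Let $x_n$ be the solution from $(0,\psi_n)$, and let $0<t<\frac12$.

In case (i), $x_n(t) = (t^2/4+2^{-n}t)e_n$, so $\|x_n(t)\| \ge t^2/4$.

In case (ii), $c(t) := c_n(t,I_tx_n) = \int_0^t\dot x_n(s)\sin ns\dd s$ satisfies
$\dot c = \sqrt{|c|+4^{-n}}\,\sin^2 nt$ and $c(0) = 0$. Solving this equation gives
\[
	\dot x_n(t) = \Bigl(2^{-n}+\frac12\int_0^t\sin^2 ns\dd s\Bigr)\sin nt,
	\qquad\text{so}\qquad \int_0^t\dot x_n(s)^2\dd s \to \frac{t^3}{96}.
\]

In neither case does $I_tx_n$ tend to $\zero$ in $H$.
\end{proof}

By Theorem~\ref{B}, the first example is not condensing and the second is not closable.
So neither condition can be omitted from that theorem.

\section{Applications to state-dependent DDEs}\label{sec:sd}

Let $f$ and $\tau$ be as in Theorem~\ref{C}, and let $H := C(I,E)$ with the compact-open topology.
This space is prolongable and regulated by prolongations, and $S_0$ is continuous on it.
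The evaluation $(\phi,\theta) \mapsto \phi(\theta)$ is jointly continuous. Hence
\[
	F(t,\phi) := f\bigl(t,\phi(0),\phi(-\tau(t,\phi))\bigr)
\]
is continuous, and its natural domain is open.

\subsection{Freezing the delay}

\begin{proposition}\label{prop:sd}
$F$ is closable and condensing.
\end{proposition}

\begin{proof}
Closability is Proposition~\ref{prop:closable}.
Fix $p_0 = (t_0,\phi_0) \in \dom(F)$.
Choose a neighborhood $O \subset \dom(f)$ of $(t_0,\phi_0(0),\phi_0(-\tau(p_0)))$
on which $f$ is $L$-Lipschitzian with respect to the sum of the norms of its last two variables.
By continuity, there are a compact neighborhood $K$ of $\tau(p_0)$ in $-I$
and a neighborhood $U_0 \subset \dom(F)$ of $p_0$ such that
\[
	\tau(t,\phi) \in K, \qquad (t,\phi(0),\phi(-\kappa)) \in O
	\qquad ((t,\phi) \in U_0,\ \kappa \in K).
\]
By Remark~\ref{rmk:joint}, there is a box at $p_0$ all of whose points $\Phi_p(t,y)$ lie in $U_0$.
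Now Proposition~\ref{prop:freeze} applies with
$\tilde F((t,\phi),\kappa) := f(t,\phi(0),\phi(-\kappa))$ and $\omega(s) := 2Ls$.
\end{proof}

\subsection{Uniqueness}

Let $\omega$ be a concave modulus.
Then $\omega$ is subadditive, $\omega(Ls) \le \max\{1,L\}\,\omega(s)$, and $s/\omega(s)$ is bounded near $0$.
In particular, $C^\omega_\mathrm{loc}(I,E)$ is closed under $C^1$-prolongations.

\begin{lemma}\label{lem:unique}
Local uniqueness holds at $(t_0,\phi_0) \in \dom(F)$ in each of the following cases:
\begin{enumerate}
\item[\emph{(i)}] $\tau$ is almost locally Lipschitzian, and $\phi_0 \in C^{0,1}_\mathrm{loc}(I,E)$.
\item[\emph{(ii)}] $\tau$ is locally Lipschitzian, and $\phi_0 \in C^\omega_\mathrm{loc}(I,E)$ for a concave Osgood modulus $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), put $\omega(s) := s$.
Let $x_1,x_2$ be solutions from $(t_0,\phi_0)$, and write
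\[
	m(s) := \sup_{t_0 \le t \le t_0+s}\|x_1(t)-x_2(t)\|, \qquad \tau_i(s) := \tau(t_0+s,I_{t_0+s}x_i).
\]
For small $s$, we have $|\tau_1(s)-\tau_2(s)| \le L_\tau m(s)$ for some constant $L_\tau$.
In case (i), this uses the fact that the Lipschitz constants of $I_{t_0+s}x_i$ on each $I \cap [-j,0]$
are bounded uniformly in small $s$.
The points $t_0+s-\tau_i(s)$ stay in a compact interval, on which $x_2$ has a modulus of continuity $C\omega$.
Therefore, for small $s$,
\[
	\|\dot x_1(t_0+s)-\dot x_2(t_0+s)\|
	\le L\bigl(2m(s)+C\omega(L_\tau m(s))\bigr) \le C'\omega(m(s)).
\]
Integration and Osgood's lemma give $m = 0$ near $0$.
\end{proof}

\subsection{Maximal well-posedness for state-dependent DDEs}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
Statement 1 follows from Proposition~\ref{prop:sd} and Theorems~\ref{thm:existence} and \ref{thm:dependence}.
Statement 2 and the if-part of statement 3 follow from Proposition~\ref{prop:sd}, Lemma~\ref{lem:unique},
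and Corollary~\ref{cor:WP} with $H_0 := C^\omega_\mathrm{loc}(I,E)$.

For the only-if-part, suppose that $\int_0^1\mathrm{d}s/\omega(s)<\infty$.
Choose $\rho>0$ with $[-2\rho,0] \subset I$, and $e \in E$, $e^* \in E^*$ with $e^*(e) = 1$. Let
\[
	f(t,a,b) := b, \qquad \tau(t,\phi) := \rho+e^*(\phi(0)) \quad \text{where } |e^*(\phi(0))|<\rho .
\]
Define $\phi_0(\theta) := (1-\omega(|\theta+\rho|))e$ for $\theta \le -\rho/2$,
and extend it affinely to $[-\rho/2,0]$ with $\phi_0(0) = 0$.
By subadditivity, $\phi_0 \in C^\omega_\mathrm{loc}(I,E)$.

Consider $x(t) = (t-u(t))e$ with $u(0) = 0$.
The delayed argument is $u(t)-\rho$, so for small $t \ge 0$ equation \eqref{sd} reduces to $\dot u = \omega(|u|)$.
This has the solution $u = 0$, and a second $C^1$-solution given by $\int_0^{u(t)}\mathrm{d}s/\omega(s) = t$.
Thus local uniqueness fails at $(0,\phi_0)$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:WP}, statement 2 also holds in every admissible history space of locally Lipschitz continuous maps
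whose topology is finer than the compact-open topology.
An example is $W^{1,\infty}([-r,0],E)$ with the $W^{1,q}$-norm, $1 \le q<\infty$.
\end{remark}

\end{document}
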